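\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,amsmath,amssymb,amsthm,float}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\pe}{\preceq}
\newcommand{\kOL}{\kappa^{\mathrm{OL}}}
\DeclareMathOperator{\pdet}{pdet}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\wt}{weight}
\newcommand{\mA}{\mathbf A}\newcommand{\mC}{\mathbf C}
\newcommand{\mG}{\mathbf G}\newcommand{\mH}{\mathbf H}
\newcommand{\mI}{\mathbf I}\newcommand{\mK}{\mathbf K}
\newcommand{\mL}{\mathbf L}\newcommand{\mM}{\mathbf M}
\newcommand{\mN}{\mathbf N}\newcommand{\mQ}{\mathbf Q}
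\newcommand{\mU}{\mathbf U}\newcommand{\mZ}{\mathbf Z}
\newcommand{\va}{\mathbf a}\newcommand{\vb}{\mathbf b}
\newcommand{\vu}{\mathbf u}\newcommand{\vv}{\mathbf v}
\newcommand{\vx}{\mathbf x}\newcommand{\vz}{\mathbf z}

\title{Online Spectral Sparsification with the Optimal Number of Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goranci, Kyng, Probst Gutenberg, Zhao, and Z\"ocklein \cite{GKP26} recently
showed that online leverage score sampling withstands an adaptive adversary.
For polynomially bounded inputs in $\R^d$, this gives an online
$(1\pm\eps)$-spectral approximation with $O(d\eps^{-2}\log^2d)$ rows, in memory
proportional to that size. The known lower bound is smaller by a factor $\log d$.

We close this gap and determine the leading constant. We give a
\emph{deterministic} online algorithm that keeps at most
$\sum_i\min\{1,2\eps^{-2}\tau_i\}$ rows, where $\tau_i$ are the online leverage
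scores. On streams of online condition number $\kappa$ it keeps at most
\[
 d+\frac{2d\log\kappa}{\gamma(\eps)}
\]
rows, where $\gamma(\eps)=\eps^2/2+O(\eps^4)$ is the logarithm of Specht's ratio
at $\frac{1+\eps}{1-\eps}$. For every $\eps\in(0,1)$, an adaptive adversary
forces any algorithm, randomized or not, to keep a $1-o(1)$ fraction of this
number as $d,\kappa\to\infty$.

We also implement the algorithm in small memory, with an arbitrarily small loss
in the constant. For polynomially bounded adaptive streams, a randomized version
outputs $O(d\eps^{-2}\log d)$ rows while holding only
$O(d\eps^{-2}(\log\log d)^3)$ rows in working memory.
\end{abstract}

\section{Introduction}

Many computations with a tall matrix $\mA\in\R^{n\times d}$ depend only on the
quadratic form $\mA^\top\mA$. For these, $\mA$ may be replaced by a
\emph{$(1\pm\eps)$-spectral approximation}, a matrix $\tilde\mA$ with
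\[
 (1-\eps)\mA^\top\mA\pe\tilde\mA^\top\tilde\mA\pe(1+\eps)\mA^\top\mA .
\]
We require the rows of $\tilde\mA$ to be rescaled rows of $\mA$, so that sparse
rows stay sparse and graphs stay graphs. Sampling by leverage scores gives
$O(d\eps^{-2}\log d)$ rows \cite{SS11}, and the barrier method of Batson,
Spielman, and Srivastava (BSS) gives $O(d\eps^{-2})$ rows \cite{BSS12}.

\paragraph{Online Sparsification.}
In the model of Cohen, Musco, and Pachocki \cite{CMP16}, the rows
$\va_1,\va_2,\dots$ are revealed in order. Each receives a permanent weight
$w_i\ge0$ before the next is revealed. If $w_i>0$, the row is \emph{kept} and
$\sqrt{w_i}\,\va_i$ is appended to the output. For every $i$, the current output
$\tilde\mA_i$ must approximate the matrix $\mA_i$ of the first $i$ rows. The cost
of a stream is measured by its online leverage scores and its online condition
number,
\[
 \tau_i=\va_i^\top(\mA_i^\top\mA_i)^\dagger\va_i,\qquad
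 \kOL=\|\mA_n\|\cdot\max_{i\le n}\|\mA_i^\dagger\| .
\]
Call a stream \emph{polynomially bounded} if $n\le\mathrm{poly}(d)$ and either
$\kOL\le\mathrm{poly}(d)$ or all entries are integers of size $\mathrm{poly}(d)$.
Graphs with polynomially bounded weights are an example. For such streams, fixed
in advance, \cite{CMP16} gives two algorithms. Sampling by $\tau_i$ keeps
$O(d\eps^{-2}\log^2d)$ rows and needs little memory. The randomized Online BSS
algorithm keeps $O(d\eps^{-2}\log d)$ rows, but stores dense $d\times d$
matrices, which for a graph costs as much as storing every edge. The same paper
shows that the second row count has the optimal order when $\eps$ is not too
small.

\paragraph{Robust Online Sparsification.}
An adaptive adversary chooses each row after seeing the earlier decisions.
Sampling in this setting was studied in \cite{BHM21,JPW23,KS26}, and Braverman
et al.\ \cite{BDM20} derandomized Online BSS. The closest work to ours is that of
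Goranci, Kyng, Probst Gutenberg, Zhao, and Z\"ocklein \cite{GKP26}. They prove
that online leverage score sampling is robust as it stands, and so obtain
$O(d\eps^{-2}\log n\log\kOL)$ rows in memory proportional to the output. (They
also report an independent proof of robustness.) This leaves open whether the
factor $\log n$ is needed against an adaptive adversary, and whether it can be
removed without $d^2$ memory.

\paragraph{Our Contribution.}
We remove this factor, also in small memory, and we find the exact asymptotic
number of rows. All logarithms are natural. The answer involves the function
\begin{equation}\label{eq:gamma}
 \gamma(\eps)=\max_{0\le p\le1}\
 \log\frac{p(1+\eps)+(1-p)(1-\eps)}{(1+\eps)^p(1-\eps)^{1-p}} .
\end{equation}
Thus $e^{\gamma(\eps)}$ is the largest ratio between a weighted arithmetic mean
of $1\pm\eps$ and the corresponding geometric mean, known as Specht's ratio
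\cite{Spe60}. We have $\gamma(\eps)\ge\eps^2/2$, and
$\gamma(\eps)=\eps^2/2+O(\eps^4)$ as $\eps\to0$.

\begin{theorem}\label{thm:intro-det}
For every $\eps\in(0,1)$ there is a deterministic online algorithm such that, on
every stream and for every $i$, $\tilde\mA_i$ is a $(1\pm\eps)$-spectral
approximation of $\mA_i$. The number $N$ of kept rows satisfies
\[
 N\le\sum_{i=1}^n\min\Big\{1,\frac{2\tau_i}{\eps^2}\Big\}
 \qquad\text{and}\qquad
 N\le d+\frac{2d\log\kOL}{\gamma(\eps)} .
\]
The algorithm knows neither $n$ nor $\kOL$. It uses $O(d^2)$ time per row and
$O(d^2)$ working memory.
\end{theorem}

A deterministic algorithm is of course robust. The next theorem shows that
randomness cannot improve on it. Let $N^*(d,\kappa,\eps)$ be the least $N$ for
which some randomized online algorithm has the following property: against every
adaptive adversary whose streams have $\kOL\le\kappa$, with positive probability
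it approximates all prefixes and keeps at most $N$ rows.

\begin{theorem}\label{thm:intro-lower}
For every $\eps\in(0,1)$, as $\min\{d,\kappa\}\to\infty$,
\[
 N^*(d,\kappa,\eps)=(2+o(1))\,\frac{d\log\kappa}{\gamma(\eps)},
\]
and the convergence is uniform over $\eps\le1/2$. Moreover,
$N^*(d,\kappa,\eps)=\Theta(d\eps^{-2}\log\kappa)$ for all $d\ge2$,
$\kappa\ge625$ and $\eps\le1/2$.
\end{theorem}

For small $\eps$ the optimum is therefore $(4+o(1))\,d\eps^{-2}\log\kappa$, and
the constant $2$ in the first bound of Theorem~\ref{thm:intro-det} cannot be
lowered. We also show that on \emph{every} stream the algorithm is within a
factor $8/\eps$ of the best weights chosen in hindsight
(Theorem~\ref{thm:instance}).

Our third result removes the dense matrices. Its general form,
Theorem~\ref{thm:memory}, covers arbitrary streams of unknown length and loses
arbitrarily little in the leading constant.

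\begin{theorem}\label{thm:intro-memory}
There is a randomized online algorithm that, with high probability on any
polynomially bounded adaptive stream, maintains a $(1\pm\eps)$-spectral
approximation of every prefix with $O(d\eps^{-2}\log d)$ rows. It never reads its
output, and for $k$-sparse rows its working memory is
$O(kd\eps^{-2}(\log\log d)^3)$. A deterministic version has the same row bound
and working memory $O(kd\eps^{-2}\log^3d)$.
\end{theorem}

Table~\ref{tab:compare} compares the online algorithms. Streaming algorithms
such as \cite{KPPS17,CWXZ25,WWXZ26} may discard or reweight rows that they kept
earlier, so they solve a different problem.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{r|c|c|c}
Reference & Number of rows & Guarantee & Memory, including the output\\\hline
Online BSS \cite{CMP16} & $O(d\eps^{-2}\log d)$ & oblivious
 & $O(kd\eps^{-2}\log d+d^2)$\\
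\cite{BDM20} & $O(d\eps^{-2}\log^2d)$ & deterministic
 & $O(kd\eps^{-2}\log^2d+d^2)$\\
\cite{GKP26} & $O(d\eps^{-2}\log^2d)$ & adaptive & $O(kd\eps^{-2}\log^2d)$\\\hline
Theorem~\ref{thm:intro-det} & $O(d\eps^{-2}\log d)$ & deterministic
 & $O(kd\eps^{-2}\log d+d^2)$\\
Theorem~\ref{thm:intro-memory} & $O(d\eps^{-2}\log d)$ & deterministic
 & $O(kd\eps^{-2}\log^3d)$\\
Theorem~\ref{thm:intro-memory} & $O(d\eps^{-2}\log d)$ & adaptive
 & $O(kd\eps^{-2}\log d)$
\end{tabular}
\caption{Online algorithms for polynomially bounded streams of $k$-sparse rows.
The entry for \cite{BDM20} is quoted from \cite{GKP26}.}
\label{tab:compare}
\end{table}

\paragraph{Techniques.}
We track the same two barrier matrices as Online BSS \cite{CMP16}, but use a
weighted sum of their log-determinants as the potential. For each row, either
dropping it does not lower the potential, or keeping it raises the potential by
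$\gamma(\eps)$. The total rise is at most that of $\log\det\mA_i^\top\mA_i$,
which is the quantity used in \cite{CMP16,WY22} to bound $\sum_i\tau_i$.

This potential can only increase when a barrier matrix grows. We may therefore
compress the barrier matrices by merge-and-reduce \cite{BS80}, provided that every
error has the favorable sign. Sampling before merge-and-reduce, an idea from
\cite{CWZ23,CWXZ25}, makes the merge tree shallow. For that step we refine the
concentration argument of \cite{GKP26} so that it does not depend on $n$.

The lower bound uses a related potential. Its adversary is in the spirit of the
orthogonal strategy in balancing games \cite{Spe77}. Srivastava and Trevisan
\cite{ST18} proved a sharp bound for a different online game, in which the player
picks one vector from an isotropic set in each round.

\paragraph{Limitations.}
Our algorithms take polynomial time. For graphs they do not match the
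near-linear time of \cite{GKP26}, which comes with polylogarithmically more edges.
Our lower bound uses dense rows chosen adaptively, so it does not determine the
leading constant for graphs or for oblivious streams.

\section{Preliminaries}

\paragraph{Model.}
As in \cite{GKP26}, arithmetic on reals is exact and memory is counted in words.
The adversary may see all past random choices. We ignore zero rows, and write
\[
 \mK_i=\mA_i^\top\mA_i,\qquad \mH_i=\tilde\mA_i^\top\tilde\mA_i,\qquad
 T_i=\sum_{j\le i}\tau_j,\qquad \ell_i=\log\frac1{1-\tau_i}\in(0,\infty].
\]

\paragraph{Vectors and Matrices.}
For a positive semidefinite (PSD) matrix $\mM$, let $\pdet\mM$ be the product of
its nonzero eigenvalues, with $\pdet\mathbf 0=1$. On PSD matrices with a fixed
image, $\log\pdet$ is monotone and concave. The \emph{conductance} of $\va\ne0$ in
$\mM$ is
\[
 c_{\mM}(\va)=\min\{\vx^\top\mM\vx:\va^\top\vx=1\}
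 =\max\{t:\ t\va\va^\top\pe\mM\}.
\]
It equals $1/(\va^\top\mM^\dagger\va)$ if $\va\in\im\mM$, and $0$ otherwise. As a
function of $\mM$ it is monotone, positively homogeneous and superadditive. Let
$c=c_{\mM}(\va)$ and $t>-c$. Then $\mM+t\va\va^\top$ is PSD, its image is
$\im\mM+\R\va$, and the conductance of $\va$ in it is $c+t$. The matrix
determinant lemma gives
\begin{equation}\label{eq:pdet}
 \frac{\pdet(\mM+t\va\va^\top)}{\pdet\mM}=
 \begin{cases}(c+t)/c&\text{if }c>0,\\ t\|\va^\perp\|^2&\text{if }c=0,\end{cases}
\end{equation}
where $\va^\perp$ is the component of $\va$ orthogonal to $\im\mM$. With
$z_i=c_{\mK_{i-1}}(\va_i)$, we have $\tau_i=1/(1+z_i)$ and $\ell_i=\log(1+1/z_i)$.

The system $(\mM+\va\va^\top)\vx=\va$ is always solvable, and any solution has
$\va^\top\vx=1/(c+1)$. Hence the conjugate gradient method computes $c$ from
$O(d)$ products with $\mM$, using $O(d)$ additional words.

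\paragraph{Online leverage scores.}
We need explicit constants in the following known bounds.

\begin{lemma}[see \cite{CMP16,WY22}]\label{lem:sum}
At most $d$ rows have $\tau_i=1$. The sum of $\ell_i$ over the other rows is at
most $2d\log\kOL$, and at most $2d\log\|\mA\|$ if $\mA$ is an integer matrix.
Since $\tau_i\le\ell_i$, polynomially bounded streams have $T_n=O(d\log d)$.
\end{lemma}
\begin{proof}
The rows with $\tau_i=1$ are the $r\le d$ rows that raise the rank. Let $P$ be
the product of $\|\va_i^\perp\|^2$ over these rows. By \eqref{eq:pdet}, the sum
equals $\log\pdet\mK_n-\log P\le2r\log\|\mA\|-\log P$. The unit vector along
$\va_i^\perp$ lies in the row space of $\mA_i$, and $\mA_i$ maps it to a vector of
norm $\|\va_i^\perp\|$. So $\|\va_i^\perp\|\ge1/\|\mA_i^\dagger\|$, which gives the
first bound. Also, $P$ is the Gram determinant of these $r$ independent rows, so
$P\ge1$ in the integer case.
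\end{proof}

\paragraph{The function $\gamma$.}
For an accuracy $\eps$, put $\alpha=1-\eps$, $\beta=1+\eps$, $h=\beta/\alpha$ and
$\gamma=\gamma(\eps)$. The maximum in \eqref{eq:gamma} is attained at
$p=\frac1{\log h}-\frac1{h-1}\in(0,1)$, and we put $q=1-p$. Hoeffding's lemma
states that $\log\E e^Z\le\E Z+R^2/8$ when $Z$ takes values in an interval of
length $R$. This lemma, and the choice $1/2$ in \eqref{eq:gamma}, give
\begin{equation}\label{eq:gamma-bounds}
 \frac{\eps^2}2\le\frac12\log\frac1{1-\eps^2}\le\gamma\le\frac{\log^2h}8 .
\end{equation}
In particular $1-e^{-\gamma}\ge1-\sqrt{1-\eps^2}\ge\eps^2/2$. Since
$\tau\mapsto\log\frac1{1-\tau}$ is convex and vanishes at $0$,
\begin{equation}\label{eq:ell-tau}
 \min\Big\{1,\frac{\ell_i}\gamma\Big\}
 \le\min\Big\{1,\frac{\tau_i}{1-e^{-\gamma}}\Big\}
 \le\min\Big\{1,\frac{2\tau_i}{\eps^2}\Big\}.
\end{equation}

\section{Deterministic Online Row Selection}

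\subsection{Main Theorem \& Algorithm}

The output is correct at time $i$ exactly when the barrier matrices
$\mU=\beta\mK_i-\mH_i$ and $\mL=\mH_i-\alpha\mK_i$ are PSD. Suppose that the next
row has conductance $x$ in $\mU$ and $y$ in $\mL$. Giving it weight $w$ changes
these numbers to $x+\beta-w$ and $y-\alpha+w$. We use the weight
\begin{equation}\label{eq:rule}
 \wt_\eps(x,y)=
 \begin{cases}
 0&\text{if }p\beta(y-\alpha)\ge q\alpha(x+\beta),\\
 q(x+\beta)-p(y-\alpha)&\text{otherwise.}
 \end{cases}
\end{equation}
In words, we drop the row if enough room remains at the lower barrier, compared
with the upper one. Otherwise we keep it, with the weight that puts the two
conductances in the ratio $p:q$.

\begin{algorithm}[H]
\caption{\textsc{OnlineSelect}$(\eps)$}\label{alg:select}
\DontPrintSemicolon
$\mU,\mL\gets\mathbf 0$\;
\For{$i=1,2,\dots$}{
 $w\gets\wt_\eps\big(c_{\mU}(\va_i),c_{\mL}(\va_i)\big)$\;
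 \lIf{$w>0$}{append $\sqrt w\,\va_i$ to the output}
 $\mU\gets\mU+(\beta-w)\va_i\va_i^\top$, \quad
 $\mL\gets\mL+(w-\alpha)\va_i\va_i^\top$\;
}
\end{algorithm}

\begin{theorem}\label{thm:main}
On every stream, Algorithm~\ref{alg:select} satisfies
$\alpha\mK_i\pe\mH_i\pe\beta\mK_i$ for all $i$, and keeps at most
$\sum_{i\le n}\min\{1,\ell_i/\gamma\}$ of the first $n$ rows.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:intro-det}]
The two row bounds follow from Theorem~\ref{thm:main} by \eqref{eq:ell-tau} and
Lemma~\ref{lem:sum}. We will see that $\mU$ and $\mL$ have the same image. We
maintain the projection onto it, together with $\mU^\dagger$ and $\mL^\dagger$,
by rank-one update formulas \cite{Mey73} in $O(d^2)$ time per row.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first analyze one decision, which is a statement about two numbers.

\begin{lemma}\label{lem:step}
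Let $x,y\ge0$, $w=\wt_\eps(x,y)$, $x'=x+\beta-w$ and $y'=y-\alpha+w$. Let $\xi$ be
$1$ if $w>0$ and $0$ otherwise. Then $w\ge0$ and $x',y'>0$. If $x=y=0$, then
$\xi=1$ and $(x',y')=(2\eps p,2\eps q)$. If $x,y>0$, then the gain
$g=p\log(x'/x)+q\log(y'/y)$ satisfies
\begin{equation}\label{eq:gain}
 g\ge\gamma\xi\qquad\text{and}\qquad
 g\ge\gamma\xi-\gamma+\log\Big(1+\frac{2\eps}{x+y}\Big).
\end{equation}
\end{lemma}
\begin{proof}
In the first case of \eqref{eq:rule} we have $y>\alpha$, so $x',y'>0$. In the
second case $p(y-\alpha)<\frac\alpha\beta q(x+\beta)$, so $w>0$, and substitution
gives $(x',y')=(x+y+2\eps)\cdot(p,q)$. The input $x=y=0$ falls in the second case.

Now let $x,y>0$. The function $D(r)=\log(pr+q)-p\log r$ decreases on $(0,1]$ and
increases on $[1,\infty)$, with $D(1)=0$ and $D(h)=\gamma$. For $X,Y>0$,
\begin{equation}\label{eq:F}
 F(X,Y):=p\log\frac Xp+q\log\frac Yq=\log(X+Y)-D\Big(\frac{qX}{pY}\Big),
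\end{equation}
and $g=F(x',y')-F(x,y)$. Think of dropping the row gradually: put
$x_t=x+t\beta$, $y_t=y-t\alpha$ and $r_t=qx_t/(py_t)$. As long as $y_t>0$, the
ratio $r_t$ increases with $t$, and
\begin{equation}\label{eq:path}
 \frac d{dt}F(x_t,y_t)=\frac{p\beta}{x_t}-\frac{q\alpha}{y_t}\ge0
 \quad\Longleftrightarrow\quad r_t\le h .
\end{equation}

Suppose $\xi=0$. Then $(x',y')=(x_1,y_1)$ and $r_0<r_1\le h$, so $g\ge0$ by
\eqref{eq:path}. The shape of $D$ gives
$D(r_1)\le\max\{D(r_0),\gamma\}\le D(r_0)+\gamma$. The second inequality now
follows from \eqref{eq:F}.

Suppose $\xi=1$. Then $F(x',y')=\log(x+y+2\eps)$, so
$g=\log(1+\frac{2\eps}{x+y})+D(r_0)$, which gives the second inequality. The
linear function $p\beta y_t-q\alpha x_t$ is negative at $t=1$. Let $t\in[0,1)$ be
the first point where it is at most $0$. Then $y_t>0$ and $r_t\ge h$, and
$F(x_t,y_t)\ge F(x,y)$ by \eqref{eq:path}. Therefore
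\[
 g\ge F(x',y')-F(x_t,y_t)
 =\log\frac{x+y+2\eps}{x+y+2\eps t}+D(r_t)\ge\gamma.\qedhere
\]
\end{proof}

We now sum the gains. With Section~\ref{sec:memory} in mind, we allow rows to be
skipped or rescaled, and the barrier matrices to be enlarged. A \emph{step on
$\vb$} is one iteration of Algorithm~\ref{alg:select} with $\vb$ in place of
$\va_i$. By Lemma~\ref{lem:step}, a step maps any pair of PSD matrices to a pair
of PSD matrices.

\begin{lemma}\label{lem:count}
Let $\eta\ge0$, and let $s_i\ge0$ be numbers with $s_i\ge1$ whenever
$\ell_i>\gamma$. Let $\mU_0=\mL_0=\mathbf 0$. Obtain $(\mU_i,\mL_i)$ from
$(\mU_{i-1},\mL_{i-1})$ by making a step on $\sqrt{s_i}\,\va_i$ if $s_i>0$, and
then adding an arbitrary PSD matrix to each. Suppose that
\begin{equation}\label{eq:budget}
 \mU_i+\mL_i\pe2\eps(1+\eta)\mK_i\qquad\text{for all }i\le n.
\end{equation}
Then at most $\sum_{i\le n}\min\{1,\ell_i/\gamma\}+\eta T_n/\gamma$ of the first
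$n$ rows are kept.
\end{lemma}
\begin{proof}
By induction, $\mU_i$ and $\mL_i$ are PSD with image $\im\mK_i$. Indeed, a step
adds $\R\va_i$ to both images because $x',y'>0$. A row outside $\im\mK_{i-1}$ has
$\ell_i=\infty$ and is not skipped. The added PSD matrices cannot enlarge the
images further, by \eqref{eq:budget}. Define
\[
 \Phi_i=p\log\pdet\frac{\mU_i}p+q\log\pdet\frac{\mL_i}q
 -\log\pdet\big(2\eps(1+\eta)\mK_i\big).
\]
Then $\Phi_0=0$. By concavity, the first two terms sum to at most
$\log\pdet(\mU_i+\mL_i)$, so $\Phi_i\le0$. Let $\xi_i$ indicate that row $i$ is
kept. It suffices to prove
\begin{equation}\label{eq:increment}
 \Phi_i-\Phi_{i-1}\ge\gamma\xi_i-\min\{\gamma,\ell_i\}-\eta\tau_i
\end{equation}
and sum over $i$. The added PSD matrices only increase $\Phi_i$, so we ignore
them. If $\ell_i<\infty$, then by \eqref{eq:pdet} the increment is $g-\ell_i$,
where $g$ is the gain of the step, or $0$ for a skipped row.

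If $\ell_i\le\gamma$, then \eqref{eq:increment} follows from $g\ge\gamma\xi_i$.

If $\gamma<\ell_i<\infty$, then $s_i\ge1$. By superadditivity and
\eqref{eq:budget}, the conductances in the step satisfy
$x+y\le2\eps(1+\eta)z_i/s_i\le2\eps(1+\eta)z_i$. The second inequality in
\eqref{eq:gain} gives
\[
 g-\ell_i-(\gamma\xi_i-\gamma)
 \ge\log\Big(1+\frac1{(1+\eta)z_i}\Big)-\log\Big(1+\frac1{z_i}\Big)
 =-\log\Big(1+\frac\eta{1+(1+\eta)z_i}\Big)\ge-\eta\tau_i .
\]

If $\ell_i=\infty$, then $x=y=0$ and $\xi_i=\tau_i=1$. By \eqref{eq:pdet}, the
first two pseudo-determinants in $\Phi$ are multiplied by
$2\eps s_i\|\va_i^\perp\|^2$ and the third by $2\eps(1+\eta)\|\va_i^\perp\|^2$.
The increment is $\log\frac{s_i}{1+\eta}\ge-\eta$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm maintains $\mU_i=\beta\mK_i-\mH_i$ and $\mL_i=\mH_i-\alpha\mK_i$.
Both are PSD, which is the approximation guarantee. Their sum is $2\eps\mK_i$, so
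Lemma~\ref{lem:count} applies with $s_i=1$ and $\eta=0$.
\end{proof}

\section{Matching Lower Bounds}

\subsection{An Adaptive Adversary}

\begin{theorem}\label{thm:lower}
Let $0<\eps<\eps'<1$, $\kappa>1$ and $\zeta>0$, and let $1\le m<d$ be integers.
There is a deterministic adversary, seeing only the weights chosen so far, that
produces a finite stream with $\kOL\le\kappa$ and the following property. If every
prefix is $(1\pm\eps)$-approximated, then the number of kept rows is at least
\[
 \frac{2(d-m)\log\kappa-2d\Lambda}{\Gamma},\quad\text{where}\quad
 \Lambda=\log\frac{\eps'+\eps}{\eps'-\eps},\quad
 \Gamma=\gamma(\eps')+\frac1{8m}\log^2\frac{1+\eps'}{1-\eps'}+\zeta .
\]
\end{theorem}

The adversary works inside a shrinking subspace $S$, so we recall some facts on
Schur complements. For positive definite $\mM$, let $\mM_S$ be the operator on $S$
with $\vx^\top\mM_S\vx=\min_{\vz\perp S}(\vx+\vz)^\top\mM(\vx+\vz)$. The map
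$\mM\mapsto\mM_S$ is monotone and positively homogeneous. For $\va\in S$ we have
$\va^\top\mM_S^{-1}\va=\va^\top\mM^{-1}\va$ and
$(\mM+t\va\va^\top)_S=\mM_S+t\va\va^\top$. For a unit vector $\vv\in S$,
\begin{equation}\label{eq:schur}
 \det\mM_S=(\vv^\top\mM_S\vv)\cdot\det\mM_{S\cap\vv^\perp}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In this proof $\alpha=1-\eps'$, $\beta=1+\eps'$ and $c_0=\eps'-\eps$. The
adversary stops as soon as the approximation fails, so assume that it never does.
The stream starts with the $d$ standard basis vectors, after which $\mK=\mI$. From
then on, $\mU=\beta\mK-\mH$ and $\mL=\mH-\alpha\mK$ both lie between $c_0\mK$ and
$e^\Lambda c_0\mK$.

The adversary maintains a subspace $S$ of dimension $j$, initially $\R^d$, such
that $\mI\pe\mK\pe\kappa^2\mI$ and $\mK$ acts as $\kappa^2\mI$ on $S^\perp$. Thus
$\mK_S$ is the restriction of $\mK$ to $S$, and $\kOL\le\kappa$. Define
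\[
 f_U=\log\frac{\det\mU_S}{\det(c_0\mK_S)},\qquad
 f_L=\log\frac{\det\mL_S}{\det(c_0\mK_S)},\qquad
 V=j\log\Big(\frac\alpha2e^{f_U/j}+\frac\beta2e^{f_L/j}\Big).
\]
All three lie in $[0,j\Lambda]$, since $\alpha+\beta=2$. While $j>m$, the
adversary makes one of two moves.
\begin{itemize}
\item If $\mK_S$ has a unit eigenvector $\vv$ with eigenvalue $\kappa^2$, it
replaces $S$ by $S\cap\vv^\perp$.
\item Otherwise, let $r=e^{(f_U-f_L)/j}$. The matrices $r\mU_S^{-1}$ and
$\mL_S^{-1}$ have equal determinants, so their difference is neither positive nor
negative definite. Hence there is a nonzero $\va\in S$ with
\[
 \va^\top\mL^{-1}\va=r\cdot\va^\top\mU^{-1}\va .
\]
The adversary presents this row, scaled to be as long as possible subject to
$\va^\top\mK^{-1}\va\le c_0\zeta/2$ and $\mK_S+\va\va^\top\pe\kappa^2\mI$.
\end{itemize}
Each row either multiplies $\det\mK$ by $1+c_0\zeta/2$ or is followed by a move of
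the first kind. So the process ends, and at that point
$\log\det\mK\ge2(d-m)\log\kappa$.

\emph{Shrinking $S$.} By \eqref{eq:schur}, this move does not increase $f_U$ or
$f_L$. For $f\le j\Lambda$ we have $f/(j-1)\le f/j+\Lambda/(j-1)$. Hence the new
value of $V$ is at most $\frac{j-1}jV+\Lambda\le V+\Lambda$.

\emph{Presenting a row.} Let $u=\va^\top\mU^{-1}\va\le\zeta/2$, and let $w$ be the
weight that the algorithm chooses. Then $\det\mU_S$ and $\det\mL_S$ are multiplied
by the positive numbers
\[
 X=1+(\beta-w)u\qquad\text{and}\qquad Y=1+(w-\alpha)ru .
\]
Put $\bar p=\alpha r/(\alpha r+\beta)$ and $\bar q=1-\bar p$, so that
$\bar p\beta=\bar q\alpha r$. The quantities $\log\det\mK_S$ and $\log\det\mK$
grow by the same amount. Therefore $V+\log\det\mK$ changes by
\[
 \Delta=j\log\big(\bar pX^{1/j}+\bar qY^{1/j}\big).
\]
If $w=0$, then $\bar pX+\bar qY=1$, and $\Delta\le0$ by concavity of $t^{1/j}$.
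For general $w$, the weight cancels in the combination
\[
 \bar p\beta X+\bar q\alpha Y=\bar p\beta+\bar q\alpha+\bar p\beta u(\beta-\alpha)
 \le(\bar p\beta+\bar q\alpha)(1+\zeta).
\]
H\"older's inequality with exponents $j$ and $j/(j-1)$, followed by Hoeffding's
lemma, now gives
\begin{align*}
 \Delta&\le\log(\bar p\beta X+\bar q\alpha Y)
 +(j-1)\log\big(\bar p\beta^{-1/(j-1)}+\bar q\alpha^{-1/(j-1)}\big)\\
 &\le\zeta+\log(\bar p\beta+\bar q\alpha)-\bar p\log\beta-\bar q\log\alpha
 +\frac{\log^2(\beta/\alpha)}{8(j-1)}\ \le\ \Gamma .
\end{align*}

To conclude, $V+\log\det\mK$ starts at no more than $d\Lambda$ and ends at no less
than $2(d-m)\log\kappa$. The shrinking moves add at most $d\Lambda$ in total. A
dropped row does not increase it, and a kept row adds at most $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-lower}]
The upper bounds follow from Theorem~\ref{thm:intro-det}. Theorem~\ref{thm:lower}
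applies to every run of a randomized algorithm, so it bounds $N^*$ from below. Fix
a small $\eta>0$, and take $\eps'=(1+\eta)\eps$, $m=\lceil\sqrt d\,\rceil$ and
$\zeta=\eta\gamma(\eps)$. Then $\Lambda=\log(1+2/\eta)$, and as
$\min\{d,\kappa\}\to\infty$,
\[
 N^*\ge(2-o(1))\,\frac{d\log\kappa}{\gamma((1+\eta)\eps)+\eta\gamma(\eps)} .
\]
Now let $\eta\to0$. Both limits are uniform over $\eps\le1/2$, because
$\log\frac{1+t}{1-t}=O(t)$ on $[0,3/4]$ and, by \eqref{eq:gamma-bounds},
$\gamma(t)/t^2$ extends to a positive continuous function on that interval.

For the last claim take $\eps'=3\eps/2$, $m=1$ and $\zeta=\eps^2$. Then
$\Gamma=O(\eps^2)$ and $\Lambda=\log5$. For $d\ge2$ and $\kappa\ge5^4$, the
numerator is at least $\frac12d\log\kappa$.
\end{proof}

\subsection{A Bound for Every Stream}

\begin{theorem}\label{thm:instance}
Fix a stream, and any weights that $(1\pm\eps)$-approximate all its prefixes. If
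$N$ of these weights are nonzero, then Algorithm~\ref{alg:select} keeps at most
$8N/\eps$ rows.
\end{theorem}
\begin{proof}
Define $\mH_i$ from the given weights. The quantity
$\log\pdet\mH_i-\log\pdet(\alpha\mK_i)$ starts at $0$ and is never negative. A
dropped row lowers it by $\ell_i$. For a kept row, $c=c_{\mH_{i-1}}(\va_i)$
satisfies $c\ge\alpha z_i$ and $c+w_i\le\beta(z_i+1)$. In both cases of
\eqref{eq:pdet}, the quantity therefore rises by at most $\log h$. Hence the sum
of $\ell_i$ over dropped rows is at most $N\log h$, and
$\sum_i\min\{\log h,\ell_i\}\le2N\log h$. Since $\gamma\le\log h$,
Theorem~\ref{thm:main} bounds the algorithm's count by $2N\log h/\gamma$. Finally,
by \eqref{eq:gamma-bounds},
\[
 \log h=2\sum_{t\ge1}\frac{\eps^{2t-1}}{2t-1}
 \le\frac2\eps\sum_{t\ge1}\frac{\eps^{2t}}t\le\frac{4\gamma}\eps .\qedhere
\]
\end{proof}

\section{Online Sparsification in Small Memory}\label{sec:memory}

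In this section the rows are $k$-sparse and the output is write-only.

\begin{theorem}\label{thm:memory}
Let $\eps,\delta\in(0,1)$, $\eta\in(0,1]$ and $\eps_0=\eps/(1+\eta)$. Against any
adaptive adversary, with probability at least $1-\delta$,
Algorithm~\ref{alg:memory} satisfies the following for all $n$ simultaneously.
\begin{enumerate}
\item \textbf{Approximation:} $(1-\eps)\mK_n\pe\mH_n\pe(1+\eps)\mK_n$.
\item \textbf{Size:} the number of rows kept up to time $n$ is at most
\[
 \sum_{i\le n}\min\Big\{1,\frac{\ell_i}{\gamma(\eps_0)}\Big\}
 +\frac{\eta T_n}{\gamma(\eps_0)}\ \le\ \frac{2(1+\eta)^3}{\eps^2}\,T_n .
\]
\item \textbf{Memory:} the working memory up to time $n$ is
$O\big(kd(\eta\eps)^{-2}\log^3(2+\frac{T_n}d\log\frac{2T_n}\delta)\big)$.
\end{enumerate}
If all sampling probabilities $\pi_i$ are set to $1$, the algorithm is
deterministic, the first two claims always hold, and the working memory is
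$O(kd(\eta\eps)^{-2}\log^3(2+n/d))$.
\end{theorem}

Theorem~\ref{thm:intro-memory} is the case $\eta=1$, $\delta=1/\mathrm{poly}(d)$,
by Lemma~\ref{lem:sum}. The proof uses two tools. The first is a data structure
whose errors never change direction. It is constructed in
Appendix~\ref{sec:summary}.

\begin{lemma}[Monotone summary]\label{lem:summary}
Let $\sigma\in(0,1)$. There is a deterministic data structure that receives
$k$-sparse rows $\vb_1,\vb_2,\dots$ and stores two lists of rescaled rows. Let
$\mG=\sum_{j\le t}\vb_j\vb_j^\top$ after $t$ insertions. The Gram matrices
$\mG^-,\mG^+$ of the lists satisfy
\[
 (1-\sigma)\mG\pe\mG^-\pe\mG\pe\mG^+\pe(1+\sigma)\mG,
\]
and both $\mG^+-\mG$ and $\mG-\mG^-$ are nondecreasing in $t$ in the Loewner order.
The memory used is $O(kd\sigma^{-2}\log^3(2+\sigma^2t/d))$.
\end{lemma}

The second is a version of the robustness theorem of \cite{GKP26} in which the
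oversampling factor grows with the stream and does not involve its length. It is
proved in Section~\ref{sec:concentration}.

\begin{lemma}\label{lem:sampling}
Let $\sigma,\delta\in(0,1)$ and let $(\cF_i)$ be a filtration. Let $\va_i\ne0$,
$\pi_i\in(0,1]$ and $\rho_i$ be $\cF_{i-1}$-measurable, with $\rho_i$
nondecreasing. Let $s_i$ be $\cF_i$-measurable and, given $\cF_{i-1}$, equal to
$1/\pi_i$ with probability $\pi_i$ and to $0$ otherwise. Put
$\mG_i=\sum_{j\le i}s_j\va_j\va_j^\top$, and call $i$ \emph{good} if
$(1-\sigma)\mK_i\pe\mG_i\pe(1+\sigma)\mK_i$. Suppose that
\[
 \rho_i\ge4\sigma^{-2}\log(4T_i^2/\delta)\qquad\text{and}\qquad
 \pi_i\ge\min\{1,\rho_i\tau_i\}
\]
whenever all $j<i$ are good. Then all $i$ are good with probability at least
$1-\delta$.
\end{lemma}

The algorithm samples the stream and applies rule \eqref{eq:rule} to the sampled
rows. It remembers the sampled rows and the kept rows only through their summaries.

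\begin{algorithm}[H]
\caption{\textsc{SmallMemorySelect}$(\eps,\eta,\delta)$}\label{alg:memory}
\DontPrintSemicolon
$\eps_0\gets\eps/(1+\eta)$, \ $\sigma\gets(\eps-\eps_0)/8$, \ $\hat T\gets0$\;
Start two empty monotone summaries $\mG^\pm$ and $\mH^\pm$ with accuracy $\sigma$\;
Write $\mU=(1+\eps_0)\mG^+-\mH^-$ and $\mL=\mH^+-(1-\eps_0)\mG^-$ (never formed
explicitly)\;
\For{$i=1,2,\dots$}{
 $\hat\tau_i\gets2/(1+c_{\mG^-}(\va_i))$, \ $\hat T\gets\hat T+\hat\tau_i$\;
 $\rho_i\gets4\sigma^{-2}\log(8\hat T^2/\delta)$, \
 $\pi_i\gets\min\{1,\rho_i\hat\tau_i\}$\;
 $s_i\gets1/\pi_i$ with probability $\pi_i$, and $s_i\gets0$ otherwise\;
 \If{$s_i>0$}{
  $\vb\gets\sqrt{s_i}\,\va_i$, \
  $w\gets\wt_{\eps_0}\big(c_{\mU}(\vb),c_{\mL}(\vb)\big)$\;
  Insert $\vb$ into $\mG^\pm$\;
  \lIf{$w>0$}{append $\sqrt w\,\vb$ to the output and insert it into $\mH^\pm$}
 }
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:memory}]
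Note that $\eta\eps/16\le\sigma\le\min\{\eps_0/8,1/16\}$. Let $\mG$ and $\mH$ be
the exact Gram matrices of the sampled rows and of the output. Then
\begin{align*}
 \mU&=\big[(1+\eps_0)\mG-\mH\big]+(1+\eps_0)(\mG^+-\mG)+(\mH-\mH^-),\\
 \mL&=\big[\mH-(1-\eps_0)\mG\big]+(1-\eps_0)(\mG-\mG^-)+(\mH^+-\mH).
\end{align*}
The terms outside the brackets are nondecreasing by Lemma~\ref{lem:summary}. So a
sampled row changes $(\mU,\mL)$ by a step on $\vb$ with accuracy $\eps_0$,
followed by the addition of PSD matrices. In particular, $\mU$ and $\mL$ are
always PSD.

\emph{Sampling.} Let $\cF_{i-1}$ contain the whole history up to and including the
choice of $\va_i$. If $i-1$ is good, then
$\frac12\mK_{i-1}\pe\mG_{i-1}^-\pe2\mK_{i-1}$, and so
$\tau_i\le\hat\tau_i\le4\tau_i$. Hence Lemma~\ref{lem:sampling} applies with
$\delta/2$, and all indices are good with probability at least $1-\delta/2$. Let
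$t_n$ be the number of rows sampled up to time $n$. Since
$1+(e-1)\pi_i\le e^{2\pi_i}$, the process $\exp(t_n-2\sum_{i\le n}\pi_i)$ is a
supermartingale. By Ville's maximal inequality, with probability at least
$1-\delta/2$ it never exceeds $2/\delta$. Assume both events from now on. Then
\begin{equation}\label{eq:sampled}
 t_n\le8\rho_nT_n+\log(2/\delta)=O\big(\sigma^{-2}T_n\log(2T_n/\delta)\big).
\end{equation}
In the deterministic version, $\mG_n=\mK_n$ and $t_n=n$ instead.

\emph{Approximation.} From $\mU,\mL\succeq\mathbf 0$ and Lemma~\ref{lem:summary},
\[
 (1-\eps_0)\frac{(1-\sigma)^2}{1+\sigma}\mK\pe\mH
 \pe(1+\eps_0)\frac{(1+\sigma)^2}{1-\sigma}\mK .
\]
Both fractions lie in $[1-4\sigma,1+4\sigma]$, and $\eps_0+8\sigma=\eps$. This
proves the first claim.

\emph{Size.} Adding the expressions for $\mU$ and $\mL$, and using $\mH\pe2\mK$,
\[
 \mU+\mL\pe2(\eps_0+\sigma)\mG+2\sigma\mH\pe(2\eps_0+8\sigma)\mK
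 \pe2\eps_0(1+\eta)\mK .
\]
A row with $\ell_i>\gamma(\eps_0)$ has $\tau_i>\eps_0^2/2$. Since
$\rho_i\ge4\sigma^{-2}$, it has $\pi_i=s_i=1$. Thus Lemma~\ref{lem:count} applies
with accuracy $\eps_0$ and gives the first size bound. By \eqref{eq:gamma-bounds}
and \eqref{eq:ell-tau}, that bound is at most $2(1+\eta)\eps_0^{-2}T_n$.

\emph{Memory.} Each summary receives at most $t_n$ rows. Products with $\mU$,
$\mL$ and $\mG^-$ are computed from the stored lists, so conductances need only
$O(d)$ more words. The memory bounds follow from Lemma~\ref{lem:summary}, with
\eqref{eq:sampled} or with $t_n=n$.
\end{proof}

\begin{remark}
For constant $\eta$ and $\delta=1/\mathrm{poly}(d)$, the working memory is
$O(k\eps^{-2}T_n)$, and so proportional to the row bound, as soon as
$T_n\ge d(\log\log d)^3$. For smaller $T_n$ we only get
$O(kd\eps^{-2}(\log\log d)^3)$.
\end{remark}

\section{Matrix Concentration without a Horizon}\label{sec:concentration}

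We follow \cite{GKP26} in normalizing the error by the current matrix $\mK_i$.
Their trace lemma loses an additive $d$ in each step. The one below loses only a
multiple of $\tau_i$, which lets us make the losses summable.

\subsection{Standard Tools}

We use Lieb's theorem in the following form (see \cite{Tro15}). For a fixed
symmetric matrix $\mN$ and a bounded random symmetric matrix $\mZ$,
\begin{equation}\label{eq:lieb}
 \E\tr\exp(\mN+\mZ)\le\tr\exp(\mN+\log\E e^{\mZ}).
\end{equation}
We also use that $\tr\exp$ is monotone, and a case of Jensen's trace inequality
(see \cite{HP03}).

\begin{lemma}\label{lem:trace}
Suppose $\mC\mC^\top+\vv\vv^\top=\mI$, where $\mC$ may be rectangular. For
symmetric $\mN$ and $t\in\R$,
\[
 \tr\exp(\mC\mN\mC^\top+t\vv\vv^\top)\le\tr e^{\mN}+e^t\|\vv\|^2 .
\]
\end{lemma}
\begin{proof}
Let $\mQ=[\mC\ \vv]$ and $\mN'=\mN\oplus t$. If $\vu$ is a unit vector, so is
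$\mQ^\top\vu$, and Jensen's inequality gives
$\exp(\vu^\top\mQ\mN'\mQ^\top\vu)\le\vu^\top\mQ e^{\mN'}\mQ^\top\vu$. Summing over
an orthonormal eigenbasis of $\mQ\mN'\mQ^\top$ bounds the left side of the lemma
by $\tr(\mC e^{\mN}\mC^\top)+e^t\|\vv\|^2$. Finally, $\mC^\top\mC\pe\mI$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sampling}}

Fix a sign $\pm$ and let $\theta_i=\sigma\rho_i/2$. Regard
\[
 \mM_i=\mK_i^{\dagger/2}\big(\pm(\mG_i-\mK_i)-\sigma\mK_i\big)\mK_i^{\dagger/2}
\]
as an operator on $\im\mK_i$. Let $\Psi_i=\tr\exp(\theta_i\mM_i)$, with the trace
taken on that space, so that $\Psi_0=0$. Index $i$ is good exactly when
$\mM_i\pe\mathbf 0$ for both signs.

Condition on $\cF_{i-1}$ and suppose that all $j<i$ are good. Let
$\vv=\mK_i^{\dagger/2}\va_i$, and regard $\mC=\mK_i^{\dagger/2}\mK_{i-1}^{1/2}$ as
a map from $\im\mK_{i-1}$ to $\im\mK_i$. Then $\mC\mC^\top+\vv\vv^\top=\mI$ and
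$\|\vv\|^2=\tau_i$, and
\[
 \mM_i=\mC\mM_{i-1}\mC^\top-\sigma\vv\vv^\top\pm(s_i-1)\vv\vv^\top .
\]
The scalar $Z=\pm\theta_i\tau_i(s_i-1)$ has mean zero, and it vanishes if
$\pi_i=1$. Otherwise $\pi_i\ge\rho_i\tau_i$, so $|Z|\le\sigma/2$ and
$\E Z^2\le\theta_i^2\tau_i^2/\pi_i\le\theta_i\tau_i\sigma/2$. Since
$e^t\le1+t+t^2$ for $|t|\le1$,
\[
 \log\E\exp\big(\pm\theta_i(s_i-1)\vv\vv^\top\big)
 =\frac{\log\E e^Z}{\tau_i}\,\vv\vv^\top\pe\frac{\theta_i\sigma}2\,\vv\vv^\top .
\]
Apply \eqref{eq:lieb} and then Lemma~\ref{lem:trace}:
\begin{align*}
 \E[\Psi_i\mid\cF_{i-1}]
 &\le\tr\exp\Big(\theta_i\mC\mM_{i-1}\mC^\top-\frac{\theta_i\sigma}2\vv\vv^\top\Big)\\
 &\le\tr\exp(\theta_i\mM_{i-1})+\tau_ie^{-\sigma^2\rho_i/4}
 \ \le\ \Psi_{i-1}+\frac\delta4\cdot\frac{\tau_i}{T_i^2}.
\end{align*}
The last step uses $\mM_{i-1}\pe\mathbf 0$ and that $\theta_i$ is nondecreasing.

We have $\tau_1=T_1=1$, and $\tau_i/T_i^2\le1/T_{i-1}-1/T_i$ for $i\ge2$. Hence
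$\sum_i\tau_i/T_i^2\le2$. It follows that
\[
 \Psi_i+\frac\delta4\Big(2-\sum_{j\le i}\frac{\tau_j}{T_j^2}\Big),
\]
stopped at the first index that is not good or at the end of the stream, is a
nonnegative supermartingale with initial value $\delta/2$. If the first bad index
$i$ has $\mM_i\not\pe\mathbf 0$ for our sign, then $\Psi_i>1$. By Ville's
inequality this has probability at most $\delta/2$. A union bound over the two
signs completes the proof. \qed

\begin{thebibliography}{WWXZ26}\small

\bibitem[BDM+20]{BDM20} V.~Braverman, P.~Drineas, C.~Musco, C.~Musco, J.~Upadhyay,
D.~P.~Woodruff, and S.~Zhou. Near optimal linear algebra in the online and sliding
window models. FOCS 2020. arXiv:1805.03765.

\bibitem[BHM+21]{BHM21} V.~Braverman, A.~Hassidim, Y.~Matias, M.~Schain, S.~Silwal,
and S.~Zhou. Adversarial robustness of streaming algorithms through importance
sampling. NeurIPS 2021.

\bibitem[BS80]{BS80} J.~L.~Bentley and J.~B.~Saxe. Decomposable searching problems
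I: Static-to-dynamic transformation. \emph{J. Algorithms} 1, 1980.

\bibitem[BSS12]{BSS12} J.~Batson, D.~A.~Spielman, and N.~Srivastava.
Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41, 2012.

\bibitem[CMP16]{CMP16} M.~B.~Cohen, C.~Musco, and J.~Pachocki. Online row sampling.
APPROX 2016. arXiv:1604.05448.

\bibitem[CWXZ25]{CWXZ25} V.~Cohen-Addad, D.~P.~Woodruff, S.~Xie, and S.~Zhou. Nearly
space-optimal graph and hypergraph sparsification in insertion-only data streams.
arXiv:2510.18180, 2025.

\bibitem[CWZ23]{CWZ23} V.~Cohen-Addad, D.~P.~Woodruff, and S.~Zhou. Streaming
Euclidean $k$-median and $k$-means with $o(\log n)$ space. FOCS 2023.

\bibitem[GKP+26]{GKP26} G.~Goranci, R.~Kyng, M.~Probst Gutenberg, Y.~Zhao, and
G.~Z\"ocklein. An online sparsification algorithm from the book.
arXiv:2607.23098, 2026.

\bibitem[HP03]{HP03} F.~Hansen and G.~K.~Pedersen. Jensen's operator inequality.
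\emph{Bull. London Math. Soc.} 35, 2003.

\bibitem[JPW23]{JPW23} S.~Jiang, B.~Peng, and O.~Weinstein. The complexity of
dynamic least-squares regression. FOCS 2023.

\bibitem[KPPS17]{KPPS17} R.~Kyng, J.~Pachocki, R.~Peng, and S.~Sachdeva. A framework
for analyzing resparsification algorithms. SODA 2017. arXiv:1611.06940.

\bibitem[KS26]{KS26} Y.~Kenneth-Mordoch and S.~Sapir. On the adversarial robustness
of online importance sampling. ESA 2026.

\bibitem[Mey73]{Mey73} C.~D.~Meyer. Generalized inversion of modified matrices.
\emph{SIAM J. Appl. Math.} 24, 1973.

\bibitem[Spe60]{Spe60} W.~Specht. Zur Theorie der elementaren Mittel.
\emph{Math. Z.} 74, 1960.

\bibitem[Spe77]{Spe77} J.~Spencer. Balancing games.
\emph{J. Combin. Theory Ser. B} 23, 1977.

\bibitem[SS11]{SS11} D.~A.~Spielman and N.~Srivastava. Graph sparsification by
effective resistances. \emph{SIAM J. Comput.} 40, 2011.

\bibitem[ST18]{ST18} N.~Srivastava and L.~Trevisan. An Alon--Boppana type bound for
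weighted graphs and lowerbounds for spectral sparsification. SODA 2018.
arXiv:1707.06364.

\bibitem[Tro15]{Tro15} J.~A.~Tropp. An introduction to matrix concentration
inequalities. \emph{Found. Trends Mach. Learn.} 8, 2015.

\bibitem[WWXZ26]{WWXZ26} L.~Wang, D.~P.~Woodruff, S.~Xie, and S.~Zhou.
Space-optimal streaming algorithms via efficient encodings. arXiv:2611.40650, 2026.

\bibitem[WY22]{WY22} D.~P.~Woodruff and T.~Yasuda. High-dimensional geometric
streaming in polynomial space. FOCS 2022.

\end{thebibliography}

\appendix
\section{Monotone Summaries}\label{sec:summary}

We need an offline sparsifier of linear size that runs in linear memory. Such
sparsifiers exist by \cite{BSS12}. One pass of rule \eqref{eq:rule} also produces
one, and this makes the memory bound immediate.

\begin{lemma}\label{lem:offline}
Let $\nu\in(0,1]$, and let $m$ rows, each $k$-sparse, have Gram matrix $\mM$. In
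$O(km+d)$ memory, we can deterministically select and rescale at most
$113\,d/\nu^2$ of them so that their Gram matrix lies between $\mM$ and
$(1+\nu)\mM$. The same holds for the interval between $(1-\nu)\mM$ and $\mM$.
\end{lemma}
\begin{proof}
Use accuracy $\eps=\nu/9$. Start from $\mU=2\eps p\mM$ and $\mL=2\eps q\mM$, and
make a step on each row. Both matrices are signed combinations of the outer
products of the given rows, so $O(km+d)$ memory suffices. By
Lemma~\ref{lem:step}, both remain PSD with image $\im\mM$.

The potential $p\log\pdet(\mU/p)+q\log\pdet(\mL/q)$ starts at
$\log\pdet(2\eps\mM)$. It never decreases, and it rises by at least $\gamma$ for
each kept row. At the end it is at most
$\log\pdet(\mU+\mL)=\log\pdet(4\eps\mM)$. So at most
$d\log2/\gamma\le113\,d/\nu^2$ rows are kept.

Let $\mM'$ be the Gram matrix of the weighted kept rows. At the end,
$\mU=(\beta+2\eps p)\mM-\mM'$ and $\mL=\mM'-(\alpha-2\eps q)\mM$, so
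$(1-\nu/3)\mM\pe\mM'\pe(1+\nu/3)\mM$. Dividing $\mM'$ by $1-\nu/3$ or by $1+\nu/3$
gives the two claims.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:summary}]
We describe the list for $\mG^+$, which uses the first form of
Lemma~\ref{lem:offline}. The list for $\mG^-$ uses the second form in the same way.

The insertions are divided into epochs of depth $J=1,2,4,\dots$. In the epoch of
depth $J$, let $\nu=\sigma/(2J)$ and $R=\lceil113\,d/\nu^2\rceil$. New rows wait
in a buffer, and every $R$ of them form a bucket of level $0$. Whenever two buckets
of the epoch have the same level, Lemma~\ref{lem:offline} replaces their union by
one bucket of the next level with at most $R$ rows. The epoch ends when a bucket of
level $J$ appears, after $2^JR$ insertions. That bucket is never changed again. The
list consists of the buffer and all buckets.

An insertion adds the same matrix to $\mG$ and $\mG^+$, and a replacement can only
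increase $\mG^+$. So $\mG^+-\mG$ is nondecreasing. A bucket of level $j\le J$
overestimates the rows it represents by a factor of at most
$(1+\nu)^j\le e^{\sigma/2}\le1+\sigma$. For $\mG^-$, the factor is at least
$(1-\nu)^J\ge1-\sigma$.

The current epoch holds $O(JR)=O(d\sigma^{-2}J^3)$ rows, and the earlier epochs
hold $O(R)$ rows in total. If an epoch of depth $J\ge2$ has begun, the previous one
was completed, so $t\ge2^{J/2}d/\sigma^2$. Hence $J=O(\log(2+\sigma^2t/d))$, which
gives the memory bound.
\end{proof}

\end{document}
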